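\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Minimax estimation of the jump density of a renewal reward process with unknown interarrival law}
\author{Claude}
\date{Autonomous unpublished manuscript}
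\maketitle

\begin{abstract}
A stationary renewal reward process is sampled with step $\Delta$ up to time $T$, and its jump density is to be estimated in $L_p$ over a Besov ball. Duval (2012) reached the rate $T^{-\alpha}$ of direct density estimation when $\Delta$ vanishes polynomially and the interarrival density lies in a known one-parameter family. We drop the parametric model, assuming H\"older regularity $\beta$ at the origin instead, and we allow any step below a fixed constant. For polynomially small steps the minimax rate is $T^{-\alpha}+\Delta^{1+\beta}$, up to a logarithmic factor in the first term, and an explicit estimator attains it without knowing either regularity. For a fixed step, under tail conditions, consistent estimation remains possible but no polynomial rate is: the minimax rate is $(\log T)^{-2(1+\beta)}$, up to a power of $\log\log T$.
\end{abstract}

\noindent\textbf{AMS subject classifications:} 62G07, 62C20, 62M09, 60K05.\\
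\noindent\textbf{Keywords:} Renewal reward process, Decompounding, Nonparametric nuisance, Minimax rates, Wavelet thresholding, Analytic continuation.

\section{Introduction}

\subsection{Motivation and statistical setting}

When a jump process is recorded on a grid, a nonzero increment is the sum of an unobserved number of jumps. To recover the law of one jump, one needs the law of that number. For a compound Poisson process a single intensity determines it. For a renewal reward process it depends on the interarrival density at scales below the sampling step, and these scales are never observed. This paper determines the cost of not knowing that density.

Let $\tau$ be a density on $(0,\infty)$, with mean $\mu$ and survival function $S(t)=\int_t^\infty\tau$. Let $J_1,J_2,\dots$ be independent, $J_1$ with density $S/\mu$ and the others with density $\tau$. Let $\xi_1,\xi_2,\dots$ be independent with density $f$, and independent of the $J_j$. Set
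$$T_j=J_1+\dots+J_j,\qquad R_t=\#\{j:T_j\le t\},\qquad X_t=\sum_{j\le R_t}\xi_j .$$
Both $R$ and $X$ have stationary increments. The data are
$$Y_i=X_{i\Delta}-X_{(i-1)\Delta},\qquad 1\le i\le n=\lfloor T/\Delta\rfloor .$$
The counts $N_i=R_{i\Delta}-R_{(i-1)\Delta}$ are hidden, except that almost surely $N_i=0$ if and only if $Y_i=0$. Given a compact interval $\D$ and $1\le p<\infty$, the risk of an estimator is
$$\Risk(\wh f;f,\tau)=\big(\E\|\wh f-f\|_{L_p(\D)}^p\big)^{1/p}.$$
If $f$ ranges over a ball of $\mathcal B^s_{\pi\infty}$ and all jumps are observed, the minimax rate is $T^{-\alpha}$ up to logarithms \cite{DJKP}, where
$$\alpha=\min\Big\{\frac{s}{2s+1},\ \frac{s+1/p-1/\pi}{2(s+1/2-1/\pi)}\Big\}.$$

The closest work is that of Duval \cite{Duval}. She obtains the rate $T^{-\alpha}$ without modelling $\tau$ when $T\Delta^2=O(1)$. For slower polynomial steps, her main result (Theorem 2 there) gives the bound $\max(T^{-\alpha},\Delta^{K+1})$ for an estimator corrected at order $K$. It requires $\tau$ to have a stretched exponential tail and to belong to a known one-parameter family. Her discussion leaves open both a nonparametric $\tau$ and a fixed step.

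For the compound Poisson process, decompounding goes back to Buchmann and Gr\"ubel \cite{BG} and van Es \textit{et al.} \cite{vanEs}; see also Duval \cite{DuvalCPP}. Estimators that are optimal at both high and low frequency are due to Coca \cite{Coca} and to Duval and Kappus \cite{DK}. B{\o}gsted and Pitts \cite{BP} and Belomestny \textit{et al.} \cite{BMP} treat independent random sums whose counting law is general but known. Comte \textit{et al.} \cite{CDGK} consider independent copies of a mixed compound Poisson process. Comte and Duval \cite{CD} estimate $\tau$ from a sampled renewal process, with a dead-zone condition when the step is fixed. We know of no earlier minimax result for $f$ that accounts for a nonparametric $\tau$ beyond the regime where multiple jumps can be ignored.

\subsection{Our results}

Suppose that $\tau(0)>0$ and that $\tau$ has H\"older regularity $\beta>0$ at the origin. Put
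\begin{equation}\label{eq:M}
\ell=\log\frac{\log T}{\Delta},\qquad M=1+\frac{\log T}{\ell}.
\end{equation}
Thus $M$ is bounded when $\Delta$ is polynomially small, and $M\sim\log T/\log\log T$ when $\Delta$ is fixed. All our bounds hold for every $\Delta\le\Delta_0$, where $\Delta_0$ does not depend on $T$. In this summary we omit the logarithmic factors that multiply $T^{-\alpha}$.

In Section \ref{sec:micro} we construct an explicit estimator with risk $T^{-\alpha}+\Delta^{1+\beta}$ (Theorem \ref{thm:1}). For $\beta=K$ this is the bound of \cite{Duval}, obtained without a parametric model and with one moment condition on $\tau$. The law of the hidden counts is estimated by interpolation from the lengths of the runs of zero increments.

In Section \ref{sec:inter} we improve this bound, under tail conditions, to
$$T^{-\alpha}+\big(\Delta/M^2\big)^{1+\beta}$$
(Theorem \ref{thm:2}). This tends to zero even when $\Delta$ is fixed. The gain comes from the dependence between the increments.

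In Section \ref{sec:lower} we show that no estimator does better than
$$T^{-\alpha}+\Big(\frac{\Delta}{M^2\min(M,\ell)}\Big)^{1+\beta}$$
(Theorem \ref{thm:3}). The second terms of the last two displays agree up to a constant for polynomial steps, and up to a factor $(\log\log T)^{1+\beta}$ for a fixed step.

One obstruction explains both bounds. If the interarrival law had an atom at $0$, jumps would arrive in clusters of geometric size, and a cluster could not be told from a single jump. For the lower bound we build a smooth density that imitates such an atom. For the upper bound we show that two models which fit the data differ essentially by such an atom, and then that its mass is small.

The proofs borrow several known ideas. Series reversion for decompounding is used in \cite{BG,BP}, and wavelet estimation of convolution powers in \cite{DuvalCPP,Duval}. Minimum distance fitting of characteristic functions follows Neumann and Rei\ss\ \cite{NR}. Moment matching is a standard route to lower bounds (see Lepski \textit{et al.} \cite{LNS}), and analytic continuation has been used to bound moduli of continuity in statistics (see Polyanskiy \textit{et al.} \cite{PSW}).

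Section \ref{sec:disc} discusses the results and their limits. The theorems are proved in Section \ref{sec:proofs}, and three auxiliary lemmas in the Appendix.

\section{Estimation of $f$ in the microscopic regime}\label{sec:micro}

\subsection{Preliminary on the parameter classes and wavelet thresholding}

Fix $1\le\pi<\infty$, $s>1/\pi$, $\mathfrak M>0$, $\beta>0$ and $L\ge1$, and write $r=\lceil\beta\rceil$.

\begin{assumption}\label{ass:f}
The density $f$ belongs to the set $\F$ of densities with $\|f\|_{\mathcal B^s_{\pi\infty}(\R)}\le\mathfrak M$.
\end{assumption}

We use the translation invariant Besov norm defined by moduli of smoothness. Hence $\F$ is stable under convolution and under mixtures, and its elements are uniformly bounded. In \cite{Duval} the norm is taken over $\D$. We take it over $\R$ because the restriction of $f\star f$ to $\D$ involves all of $f$.

\begin{assumption}\label{ass:tau}
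The density $\tau$ belongs to the set $\T$ of densities such that $\int t^{p\vee2}\tau(t)dt\le L$ and
\begin{equation}\label{eq:holder}
\Big|\tau(t)-\sum_{j<r}a_jt^j\Big|\le Lt^\beta,\qquad 0\le t\le1,
\end{equation}
for some coefficients with $|a_j|\le L$ and $a_0\ge1/L$.
\end{assumption}

Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on the constants defining the classes, the loss and the estimators, but never on $T,\Delta,f,\tau$. The same holds for $T_0$, for $\Delta_0\le1$, and for the constants in $O(\cdot)$ and $\asymp$. Assumption \ref{ass:tau} gives a constant $t_0\in(0,1]$ such that
\begin{equation}\label{eq:basic}
\tau\le C\text{ on }[0,1],\qquad \tau\ge\frac1{2L}\text{ on }[0,t_0],\qquad c\le\mu\le L .
\end{equation}

Let $(\psi_{jk})$ be a boundary corrected orthonormal Daubechies basis of $L_2(\D)$, of regularity larger than $s$, extended by zero outside $\D$. Given estimated coefficients $\wh\gamma_{jk}$ and an integer $N\ge3$, the \emph{threshold estimator of size $N$} keeps the scaling coefficients, together with the wavelet coefficients for which $2^j\le N/\log N$ and $|\wh\gamma_{jk}|\ge\kappa\sqrt{\log N/N}$. We use the following known result.

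\begin{lemma}[\cite{DJKP}; \cite{KP}, Theorems 5.1 and 6.1]\label{lem:thr}
Let $h\in\F$, and suppose that for all $j,k$ and all $x>0$,
\begin{equation}\label{eq:bern}
\PP\big(|\wh\gamma_{jk}-\langle h,\psi_{jk}\rangle|\ge x\big)\le2\exp\Big(-\frac{Nx^2}{A(1+2^{j/2}x)}\Big).
\end{equation}
If $\kappa\ge\kappa_0(A,p)$, the threshold estimator $\wh h$ of size $N$ satisfies
$(\E\|\wh h-h\|^p_{L_p(\D)})^{1/p}\le CN^{-\alpha}(\log N)^{c_0}$, where $c_0$ depends only on $s,\pi,p$.
\end{lemma}

Indeed, \eqref{eq:bern} implies the moment and deviation conditions (5.1) and (5.2) of \cite{KP}. Values $p<\pi\vee2$ reduce to $p=\pi\vee2$ by H\"older's inequality, with the same $\alpha$. We take $c_0\ge3$ and set
$$\epsilon_T=T^{-\alpha}(\log T)^{c_0}.$$

\subsection{Construction of the estimator}

Convolutions of functions of time are taken on $[0,\infty)$, and $1$ denotes the constant function. Since $\{R_t\ge m\}=\{T_m\le t\}$ and $1-1\star\tau=S$, we have for $m\ge1$
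\begin{equation}\label{eq:law}
\PP(R_t\ge m)=\frac{(1\star S\star\tau^{\star(m-1)})(t)}{\mu},\qquad
\PP(R_t=m)=\frac{(S\star S\star\tau^{\star(m-1)})(t)}{\mu}.
\end{equation}
In particular $\PP(R_\Delta\ne0)\asymp\Delta$ and $\PP(R_\Delta\ge m)\le(C\Delta)^m/m!$. Define
$$P(z)=\E\big[z^{R_\Delta}\,\big|\,R_\Delta\neq0\big].$$
For a real power series $Q(z)=\sum_{m\ge1}q_mz^m$, write $\|Q\|_\rho=\sum|q_m|\rho^m$ and $Q[f]=\sum q_mf^{\star m}$. Conditionally on being nonzero, an increment has density $P[f]$. The bounds above give $\|P-z\|_8\le C\Delta$, so for $\Delta\le\Delta_0$ the series $P$ belongs to
$$\B=\{Q:\ Q(0)=0,\ \|Q-z\|_8\le1\}.$$

\subsubsection*{Construction of the inverse}

Let $Q\in\B$ and $|w|<5$. By Rouch\'e's theorem, the equation $Q(z)=w$ has exactly one solution in $|z|<6$. This solution is a holomorphic function $\sum_{m\ge1}l_m(Q)w^m$ of $w$. By Cauchy's inequalities and uniqueness,
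\begin{equation}\label{eq:inverse}
|l_m(Q)|\le6\cdot5^{-m},\qquad\sum_{m\ge1}l_m(Q)\,Q^m=z .
\end{equation}
The last series converges for $\|\cdot\|_1$, because $\|Q\|_1\le9/8$.

Let $Z_1,\dots,Z_\nu$ be the nonzero increments. Let $\wh h_m$ be the threshold estimator of size $\lfloor\nu/m\rfloor$ built on the coefficients
$$\wh\gamma^{(m)}_{jk}=\binom\nu m^{-1}\sum_{I\subset\{1,\dots,\nu\},\,|I|=m}\psi_{jk}\Big(\sum_{i\in I}Z_i\Big).$$

\begin{definition}
Let $m_T=\lceil\log T\rceil$. For a statistic $\wh P$ with values in $\B$, set
$$\wh f_{\wh P}=\sum_{m=1}^{m_T}l_m(\wh P)\,\wh h_m\quad\text{if }\nu\ge\sqrt T,\qquad \wh f_{\wh P}=0\quad\text{otherwise}.$$
\end{definition}

From now on $\kappa$ is a large enough constant, chosen in terms of $p$, the basis and a bound on $\|f\|_\infty$. The next proposition reduces the problem to the estimation of $P$. No independence between $\wh P$ and the $Z_i$ is needed.

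\begin{proposition}\label{prop:plug}
For $T\ge T_0$, $\Delta\le\Delta_0$, $(f,\tau)\in\F\times\T$ and every $\B$-valued statistic $\wh P$,
$$\Risk(\wh f_{\wh P};f,\tau)\le C\epsilon_T+C\big(\E\|\wh P-P\|_1^p\big)^{1/p}.$$
\end{proposition}

\subsubsection*{Construction of an estimator of $P$}

Let $\sigma(x)=S(\Delta x)/\int_0^1S(\Delta y)dy$. After rescaling time, \eqref{eq:law} reads $P=\Pi(\sigma)$, where
$$\Pi(\sigma)(z)=\frac1{\sigma(0)}\sum_{m\ge1}z^m\Big(\sigma\star\sigma\star\big(-\sigma'/\sigma(0)\big)^{\star(m-1)}\Big)(1).$$
The number $\sigma_k=\int_k^{k+1}\sigma$ is the conditional probability that a nonzero increment is followed by $k$ zeros. We estimate it by
$$\wh\sigma_k=\frac1{\nu\vee1}\#\{i\le n-k:\ Y_i\ne0,\ Y_{i+1}=\dots=Y_{i+k}=0\}.$$

\begin{definition}
For an integer $K\ge1$, let $\wh\sigma$ be the polynomial of degree at most $K$ with $\int_k^{k+1}\wh\sigma=\wh\sigma_k$ for $0\le k\le K$. Let $\wh P_K=\Pi(\wh\sigma)$ if $\wh\sigma(0)\neq0$ and $\Pi(\wh\sigma)\in\B$, and let $\wh P_K=z$ otherwise. The \emph{interpolation estimator of order $K$} is $\wh f^K=\wh f_{\wh P_K}$.
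\end{definition}

The polynomial $\wh\sigma$ exists and is unique, since its primitive solves a Lagrange interpolation problem.

\subsection{Convergence rates}

\begin{theorem}\label{thm:1}
Let $K\ge\beta$. There exist $\Delta_0,T_0,C$ such that for all $T\ge T_0$ and $0<\Delta\le\Delta_0$,
$$\sup_{(f,\tau)\in\F\times\T}\Risk(\wh f^K;f,\tau)\le C\big(\epsilon_T+\Delta^{1+\beta}\big).$$
\end{theorem}

The proof is in Section \ref{sec:p1}. The estimator does not use $s$, $\pi$, $\beta$ or $L$. The order $K$ plays the same role for $\tau$ as the regularity of the wavelets does for $f$.

\section{Estimation of $f$ up to the intermediate regime}\label{sec:inter}

Theorem \ref{thm:1} does not give consistency in the intermediate regime, where $\Delta$ is fixed. To cover it we add tail conditions.

\begin{assumption}\label{ass:tails}
The pair $\theta=(f,\tau)$ belongs to the set $\Theta$ of elements of $\F\times\T$ such that $\int|x|f(x)dx\le\mathfrak M$ and $\tau(t)\le Le^{-t/L}$ for all $t\ge0$.
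\end{assumption}

\subsection{Construction of the estimator}

Let $\G=\Delta\N\cap(0,\log T]$. For $t\in\G$ set
$$\Phi_\theta(t,u)=\E_\theta\, e^{\ii uX_t},\qquad v_\theta(t)=\PP_\theta(X_t=0).$$
Let $\wh\Phi(t,u)$ and $\wh v(t)$ be their empirical versions, computed from the variables $X_{i\Delta+t}-X_{i\Delta}$, $0\le i<\lfloor n/2\rfloor$. Define the contrast $\mathcal C(\theta)\ge0$ by
$$\mathcal C(\theta)^2=\sum_{t\in\G}\Big(\int_0^1|\wh\Phi(t,u)-\Phi_\theta(t,u)|^2du+|\wh v(t)-v_\theta(t)|^2\Big).$$
Let $\wh\theta\in\Theta$ satisfy $\mathcal C(\wh\theta)\le\inf_\Theta\mathcal C+T^{-1/4}$. The contrast is a distance in a separable Hilbert space, so $\wh\theta$ can be chosen measurably in a countable subset of $\Theta$.

\begin{definition}
Let $M_0$ be a large constant. If $M<M_0$, set $\wh f^{\,*}=\wh f^{\,r}$. If $M\ge M_0$, set $\wh f^{\,*}=\wh f_{\wh P}$, where $\wh P$ is the series $P$ associated with $\wh\theta$.
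\end{definition}

\subsection{Convergence rates}

The main step is a deterministic stability estimate.

\begin{proposition}\label{prop:stab}
There exist $\Delta_0,T_0,M_0,C$ with the following property. Let $\Delta\le\Delta_0$, $T\ge T_0$ and $M\ge M_0$. Suppose that $\theta_1,\theta_2\in\Theta$ satisfy
\begin{equation}\label{eq:close}
|\Phi_{\theta_1}(t,u)-\Phi_{\theta_2}(t,u)|\le T^{-1/7},\qquad|v_{\theta_1}(t)-v_{\theta_2}(t)|\le T^{-1/7}
\end{equation}
for all $t\in\G$ and $u\in[0,1]$. Then the associated series satisfy $\|P_1-P_2\|_1\le C(\Delta/M^2)^{1+\beta}$.
\end{proposition}

\begin{theorem}\label{thm:2}
There exist $\Delta_0,T_0,M_0,C$ such that for all $T\ge T_0$ and $0<\Delta\le\Delta_0$,
$$\sup_{(f,\tau)\in\Theta}\Risk(\wh f^{\,*};f,\tau)\le C\Big(\epsilon_T+\Big(\frac\Delta{M^2}\Big)^{1+\beta}\Big).$$
\end{theorem}

These two statements are proved in Sections \ref{sec:pstab} and \ref{sec:p2}.

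\section{Lower bound and minimax rates}\label{sec:lower}

Let $\Risk^*(T,\Delta)=\inf_{\wh f}\sup_{(f,\tau)\in\Theta}\Risk(\wh f;f,\tau)$, where the infimum is over all estimators based on $Y_1,\dots,Y_n$.

\begin{theorem}\label{thm:3}
Let $L\ge L_0(p)$ and $\mathfrak M\ge\mathfrak M_0(s,\pi,\D)$. There exist $T_0,c$ such that for all $T\ge T_0$ and $0<\Delta\le1$,
$$\Risk^*(T,\Delta)\ge c\Big(T^{-\alpha}+\Big(\frac{\Delta}{M^2\min(M,\ell)}\Big)^{1+\beta}\Big).$$
\end{theorem}

The proof, in Section \ref{sec:p3}, uses only interarrival densities in a fixed H\"older ball of order $\beta$ on $[0,\infty)$. Assuming global regularity of $\tau$ would therefore not improve the rate. Inserting \eqref{eq:M} in the three theorems gives the following.

\begin{corollary}\label{cor}
Let $L$ and $\mathfrak M$ be as in Theorem \ref{thm:3}, and let $T$ be large.

\noindent 1) If $\Delta\le T^{-a}$ for some fixed $a>0$, then, with constants depending on $a$,
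$$c\,(T^{-\alpha}+\Delta^{1+\beta})\le\Risk^*(T,\Delta)\le C(\epsilon_T+\Delta^{1+\beta}).$$
The same holds with $\F\times\T$ in place of $\Theta$, and $\wh f^K$ attains the upper bound for every $K\ge\beta$.

\noindent 2) If $\Delta\in(0,\Delta_0]$ is fixed, then, with constants depending on $\Delta$,
$$c\Big(\frac{\log\log T}{(\log T)^2}\Big)^{1+\beta}\le\Risk^*(T,\Delta)\le C\Big(\frac{\log\log T}{\log T}\Big)^{2(1+\beta)}.$$
\end{corollary}

\section{Discussion and Conclusion}\label{sec:disc}

\paragraph{Attainable rates.} For $\Delta=T^{-a}$, the rate of continuous observation is attainable up to logarithms if and only if $a\ge\alpha/(1+\beta)$. In the parametric model of \cite{Duval} it is attainable for every $a>0$. That conclusion therefore fails on every H\"older class of interarrival densities.

\paragraph{Comparison with previous works.} Proposition \ref{prop:plug} also sharpens the parametric result. Suppose that $P$ is a Lipschitz function, for $\|\cdot\|_1$, of a parameter that can be estimated at rate $T^{-1/2}$ in $p$th mean. This is the approach of \cite{Duval}. The plug-in estimator then has risk $O(\epsilon_T)$ for every $\Delta\le\Delta_0$, with no term $\Delta^{K+1}$. At a fixed step, the polynomial rates of \cite{Coca,DK,BMP} thus have a counterpart for parametric renewal processes. Corollary \ref{cor} shows that they have none for nonparametric ones.

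\paragraph{What remains open.} Theorems \ref{thm:2} and \ref{thm:3} differ by a factor $\min(M,\ell)^{1+\beta}$, which we have not removed. The upper bounds require $\Delta\le\Delta_0$, and larger steps are not treated. Unlike $\wh f^K$, the estimator $\wh f^{\,*}$ uses the class $\Theta$, and we make no claim that it can be computed efficiently.

\section{Proofs}\label{sec:proofs}

We decrease $\Delta_0$ and increase $T_0$ finitely many times without further mention.

\subsection{Proof of Proposition \ref{prop:plug} and Theorem \ref{thm:1}}\label{sec:p1}

\subsubsection*{Preliminary}

Let $k_1,\dots,k_\nu$ be the nonzero counts, and let $\overline P(z)=(\nu\vee1)^{-1}\sum_iz^{k_i}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:conc}
Let $\tau\in\T$. With probability at least $1-CT^{-p/2}$,
$$\nu\ge cT\qquad\text{and}\qquad\|\overline P-P\|_1+\max_{k\le K}|\wh\sigma_k-\sigma_k|\le CT^{-1/2}(\log T)^3 .$$
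\end{lemma}

The last two quantities are bounded and $\alpha\le1/2$, so their $p$th means are $O(\epsilon_T)$.

\subsubsection*{Proof of Proposition \ref{prop:plug}}

Condition on the process $R$, and suppose that $\nu\ge\sqrt T$. The $Z_i$ are then independent, with densities $f^{\star k_i}$. For $m\le m_T$, the conditional mean of $\wh\gamma^{(m)}_{jk}$ is $\langle h_m,\psi_{jk}\rangle$, where
$$h_m=\binom\nu m^{-1}\sum_{|I|=m}f^{\star\sum_{i\in I}k_i}\in\F .$$
As in Hoeffding \cite[Section 5]{Hoeffding}, write the centred statistic as an average, over all permutations of the indices, of means over $\lfloor\nu/m\rfloor$ disjoint blocks. In each mean the terms are independent, centred, bounded by $C2^{j/2}$, and of variance at most $\|f\|_\infty$. By Jensen's inequality, Bernstein's bound on the moment generating function passes to the average. This gives \eqref{eq:bern} with $N=\lfloor\nu/m\rfloor$ and with $A$ independent of $m$. By Lemma \ref{lem:thr},
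\begin{equation}\label{eq:hm}
\E\big[\|\wh h_m-h_m\|_{L_p(\D)}^p\,\big|\,R\big]^{1/p}\le Cm\,\nu^{-\alpha}(\log\nu)^{c_0}.
\end{equation}

For any series $Q$ we have $\|Q[f]\|_{L_p(\D)}\le C\|Q\|_1$. Drawing $m$ indices with or without replacement gives laws at total variation distance at most $m^2/\nu$. Hence $\|h_m-\overline P^m[f]\|_{L_p(\D)}\le Cm^2/\nu$. Moreover $\|\overline P^m-\wh P^m\|_1\le m2^{m}\|\overline P-\wh P\|_1$. By \eqref{eq:inverse}, $f=\sum_ml_m(\wh P)\wh P^m[f]$, and therefore
$$\|\wh f_{\wh P}-f\|_{L_p(\D)}\le C\sum_{m\le m_T}5^{-m}\|\wh h_m-h_m\|_{L_p(\D)}+\frac C\nu+C5^{-m_T}+C\|\overline P-\wh P\|_1 .$$
On $\{\nu\ge cT\}$ we use \eqref{eq:hm}, Lemma \ref{lem:conc} and $\|\overline P-\wh P\|_1\le\|\overline P-P\|_1+\|P-\wh P\|_1$. On the complement, which has probability at most $CT^{-p/2}$, the conditional risk is bounded by a constant. The proposition follows. \qed

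\subsubsection*{Completion of the proof of Theorem \ref{thm:1}}

Write $\|h\|_*=\|h\|_{L_\infty[0,1]}+\|h'\|_{L_\infty[0,1]}$. On the ball $\|h-1\|_*\le1/2$, the $m$th coefficient of $\Pi(h)$ is a convolution of $m+1$ bounded functions evaluated at $1$. It is Lipschitz in $h$ with constant at most $C^m/m!$. So $\Pi$ is Lipschitz from this ball to $\|\cdot\|_8$. Since $\Pi(1)=z$, it maps a smaller ball $\|h-1\|_*\le c_*$ into $\B$. We have $\|\sigma-1\|_*\le C\Delta\le c_*/2$.

By \eqref{eq:holder}, there is a polynomial of degree at most $r\le K$ that approximates $\sigma$, together with its first derivative, within $C\Delta^{1+\beta}$ on $[0,K+1]$. The interpolation is a fixed linear map which reproduces this polynomial. Hence
$$\|\wh\sigma-\sigma\|_*\le C\Delta^{1+\beta}+C\max_{k\le K}|\wh\sigma_k-\sigma_k| .$$
If $\|\wh\sigma-\sigma\|_*\le c_*/2$, then $\wh P_K=\Pi(\wh\sigma)$ and $\|\wh P_K-P\|_1\le C\|\wh\sigma-\sigma\|_*$. Otherwise the same inequality holds because $\B$ is bounded. We conclude with Lemma \ref{lem:conc} and Proposition \ref{prop:plug}. \qed

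\subsection{Proof of Proposition \ref{prop:stab}}\label{sec:pstab}

\subsubsection*{Preliminary}

Write $\wt h(\zeta)=\int_0^\infty e^{-\zeta t}h(t)dt$. Let $g=\mu\sum_{m\ge1}\tau^{\star m}$ be the normalised renewal density, so that $\wt g=\mu\wt\tau/(1-\wt\tau)$. For $z=1+\mu y$ set $E(t,y)=\E z^{R_t}-1$. Since $E(t,y)=(z-1)\sum_{m\ge1}z^{m-1}\PP(R_t\ge m)$, formula \eqref{eq:law} gives the classical Laplace transform in $t$ (see Cox \cite{Cox}):
\begin{equation}\label{eq:laplace}
\wt E(\zeta,y)=\frac{y\,(1-\wt\tau(\zeta))}{\zeta^2(1-z\wt\tau(\zeta))}=\frac{y}{\zeta^2(1-y\wt g(\zeta))}
\end{equation}
for $\Re\zeta$ large. Equivalently,
\begin{equation}\label{eq:E}
E(t,y)=\sum_{m\ge1}y^m\big(1\star1\star g^{\star(m-1)}\big)(t).
\end{equation}
For $t\le1$ the first coefficient is $t$, and the $m$th is at most $(Ct)^m/m!$.

On $[0,1]$ we have $g=\mu\sum_{m\le r}\tau^{\star m}+O(t^r)$, and convolution preserves expansions of the form \eqref{eq:holder}. Hence
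\begin{equation}\label{eq:gexp}
g(t)=\sum_{j<r}a'_jt^j+O(t^\beta)\quad\text{on }[0,1],\qquad|a_j'|\le C,\quad a_0'=\mu a_0\ge c.
\end{equation}

We need three lemmas. The first two are proved in the Appendix.

\begin{lemma}\label{lem:spec}
There exist $b\in(0,1]$ and $\rho>0$ such that the following holds uniformly over $\Theta$.

\noindent 1) The function $\chi(\zeta)=\wt g(\zeta)-1/\zeta$ extends holomorphically to $\Re\zeta>-b$, and $|\chi|\le C$ there.

\noindent 2) Let $z=1+\mu y$ with $0<|z-1|\le\rho$. There is $\zeta=\zeta(z)$, continuous in $z$, with $|\zeta|\asymp|z-1|$ and $|\zeta|\le b/10$, such that
$$y=\frac{\zeta}{1+\zeta\chi(\zeta)},\qquad\E z^{R_t}=\frac{e^{\zeta t}}{1-\zeta^2\chi'(\zeta)}+O(e^{-bt})\quad(t>0).$$

\noindent 3) A function of the increments of $X$ on $[0,t]$ and a function of its increments on $[t+h,\infty)$, both bounded by $1$, have covariance $O(e^{-ch})$.
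\end{lemma}

\begin{lemma}\label{lem:extra}
Let $H$ be holomorphic in $\Re\zeta>0$, with $|H(\zeta)-\sum_{j=0}^rd_j\zeta^{-j}|\le\delta(\Re\zeta)^{-1-\beta}$ there. Suppose that $|H|\le\delta e^{-m/4}$ on $[m,2m]$ for some real $m\ge m_0(\beta)$. Then $|d_0|\le C(\beta)\,\delta\, m^{-2(1+\beta)}$.
\end{lemma}

The third lemma is the two-constants theorem, combined with the Beurling--Nevanlinna lower bound on harmonic measure (see \cite[Chapter 4]{Ransford}).

\begin{lemma}\label{lem:two}
Let $h$ be holomorphic with $|h|\le B$ in $|\zeta|<2A$. Suppose that $|h|\le\varepsilon\le B$ on a curve in this disc that joins $0$ to a point of modulus $\rho\in(0,A]$. Then $|h|\le B^{1-\vartheta}\varepsilon^\vartheta$ on $|\zeta|\le A$, where $\vartheta>0$ depends only on $\rho/A$.
\end{lemma}

An index $i\in\{1,2\}$ now refers to $\theta_i$. The exponents in the terms $O(T^{-c})$ below do not depend on $M_0$. Since $T^{-1}=(\Delta/\log T)^{M-1}$ and $M\le\log T$, for any given $c$ and $A$ we have
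\begin{equation}\label{eq:negl}
T^{-c}\le(\Delta/M)^A\qquad\text{once $M_0$ is large enough}.
\end{equation}

\subsubsection*{Step 1: the two models differ by an atom}

Let $\varphi_i$ be the characteristic function of $f_i$. The density $f_i$ is bounded and gives mass at least $1/2$ to $[-2\mathfrak M,2\mathfrak M]$. Hence $\Re(1-\varphi_i(1))=\int(1-\cos x)f_i(x)dx\ge c$. Fix a small constant $\rho_1\le\rho$, and let $u_0\le1$ be the first $u>0$ at which $\max_i|\varphi_i(u)-1|=\rho_1$. By symmetry we may assume that the maximum is attained for $i=1$.

For $0<u\le u_0$, apply Lemma \ref{lem:spec} to $\theta_i$ with $z=\varphi_i(u)$. Call $y_i,\zeta_i$ the resulting values, and put $A_i=(1-\zeta_i^2\chi_i'(\zeta_i))^{-1}$. For small $\rho_1$ we have $1/2\le|A_i|\le2$.

Choose $t,t'\in\G$ with $|t-\frac17\log T|\le1$ and $1\le t'-t\le2$. Since $\Phi_{\theta_i}(t,u)=\E_{\theta_i}\varphi_i(u)^{R_t}$, condition \eqref{eq:close} gives $|A_1e^{\zeta_1t}-A_2e^{\zeta_2t}|\le CT^{-b/7}$. As $|e^{\zeta_1t}|\ge cT^{-b/70}$,
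$$\big|(A_2/A_1)e^{(\zeta_2-\zeta_1)t}-1\big|\le CT^{-b/8},$$
and the same holds at $t'$. Take the ratio and note that $|(\zeta_2-\zeta_1)(t'-t)|\le1$. We obtain $\zeta_1-\zeta_2=O(T^{-c})$, and then $A_1-A_2=O(T^{-c})$.

It follows that $\zeta^2(\chi_1-\chi_2)'(\zeta)=O(T^{-c})$ on the curve $u\mapsto\zeta_1$, which joins $0$ to a point of modulus at least $c$. Lemma \ref{lem:two} extends this bound to $|\zeta|\le b/4$, and the maximum principle removes the factor $\zeta^2$. On that disc, therefore,
$$\chi_1-\chi_2=a+O(T^{-c}),\qquad a:=\chi_1(0)-\chi_2(0)\in[-C,C].$$
From $y_i=\zeta_i/(1+\zeta_i\chi_i(\zeta_i))$ we deduce that $y_2=y_1/(1-ay_1)+O(T^{-c})$.

For $t\in\{\Delta,2\Delta\}$ define
$$B_t(y)=E_1(t,y)-E_2\Big(t,\frac y{1-ay}\Big).$$
By \eqref{eq:laplace}, the substitution in $E_2$ amounts to adding an atom of mass $a$ to $g_2$ at the origin. The function $B_t$ is holomorphic and bounded in a fixed disc $|y|<2\rho_2$. By \eqref{eq:close}, it is $O(T^{-c})$ on the curve $u\mapsto y_1$, which lies in $|y|\le\rho_2$ if $\rho_1$ is small. Lemma \ref{lem:two} gives
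\begin{equation}\label{eq:Bsmall}
\sup_{|y|\le\rho_2}|B_t(y)|\le CT^{-c},\qquad t\in\{\Delta,2\Delta\}.
\end{equation}

\subsubsection*{Step 2: a first bound on the atom}

Set $\delta=\Delta^\beta$. By \eqref{eq:law} and \eqref{eq:holder}, for $t\le1$,
$$v_{\theta_i}(t)=1-\frac t{\mu_i}+\sum_{j<r}\frac{a_{ij}\,t^{j+2}}{\mu_i(j+1)(j+2)}+O(t^{2+\beta}).$$
Use \eqref{eq:close} and \eqref{eq:negl} at $t=\Delta,\dots,(r+1)\Delta$, and invert the Vandermonde system. This gives $|\mu_1-\mu_2|\le C\Delta^{1+\beta}$ and $|a_{1j}-a_{2j}|\le C\Delta^{\beta-j}$. Hence $|\tau_1-\tau_2|\le C\delta$ on $[0,2\Delta]$, and so $|g_1-g_2|\le C\delta$ there. The coefficient of $y^2$ in $B_\Delta$ is $(1\star1\star(g_1-g_2))(\Delta)-a\Delta$. By \eqref{eq:Bsmall},
\begin{equation}\label{eq:apriori}
\gamma:=a/\Delta\qquad\text{satisfies}\qquad|\gamma|\le C\delta .
\end{equation}

We now rescale time. Let $\lambda=g_1(0)\asymp1$. Put $G_i(x)=g_i(\Delta x)$ for $x\le2$ and $G_i(x)=\lambda$ for $x>2$, and define
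$$\Gamma_1=\wt G_1,\qquad\Gamma_2=\wt G_2+\gamma .$$
We have $|G_i-\lambda|\le C\Delta^{\beta\wedge1}\le\lambda$ and $|G_1-G_2|\le C\delta$. Therefore
\begin{equation}\label{eq:Gamma}
\Big|\wt G_i(\zeta)-\frac\lambda\zeta\Big|\le\frac{C\Delta^{\beta\wedge1}}{\Re\zeta}\quad(\Re\zeta>0),\qquad|\Gamma_1(\zeta)-\Gamma_2(\zeta)|\le C\delta\quad(\Re\zeta\ge1).
\end{equation}
By \eqref{eq:gexp}, on $[0,2]$ the function $G_1-G_2$ is a polynomial of degree less than $r$ plus $O(\delta x^\beta)$. This polynomial is $O(\delta)$ on $[0,2]$, so its coefficients are $O(\delta)$. The expansion thus remains valid for $x>2$, where $G_1-G_2=0$. Taking Laplace transforms,
\begin{equation}\label{eq:Hexp}
\Gamma_1(\zeta)-\Gamma_2(\zeta)=-\gamma+\sum_{j=1}^rd_j\zeta^{-j}+O\big(\delta(\Re\zeta)^{-1-\beta}\big),\qquad\Re\zeta>0 .
\end{equation}

For $x\in\{1,2\}$ and $w=\Delta y$, write $F_1(x,w)=E_1(x\Delta,y)$ and $F_2(x,w)=E_2(x\Delta,y/(1-ay))$. By \eqref{eq:E}, these involve only the values of $g_i$ on $[0,2\Delta]$. Termwise Laplace inversion gives
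\begin{equation}\label{eq:F}
F_i(x,w)=\frac1{2\pi\ii}\int_{\Re\zeta=\varsigma}\frac{w\,e^{\zeta x}}{\zeta^2\,(1-w\Gamma_i(\zeta))}\,d\zeta
\end{equation}
whenever $|\gamma w|\le1/4$, $\varsigma>0$ and $\varsigma\ge8\lambda|w|$. Under these conditions $|w\Gamma_i|\le1/2$ on the line of integration.

\subsubsection*{Step 3: $\Gamma_1$ and $\Gamma_2$ are exponentially close on a segment}

Let $c_1$ be a small constant and $m_0$ a large one. We claim that if $m_0\le m\le c_1M$ and $m|\gamma|\le c_1$, then
\begin{equation}\label{eq:claim}
|\Gamma_1-\Gamma_2|\le C\delta e^{-m/4}\qquad\text{on }[m,2m].
\end{equation}

We first bound $F_1-F_2$. On $|w|\le6m/\lambda$, formulas \eqref{eq:Gamma} and \eqref{eq:F} with $\varsigma=48m$ give $|F_1-F_2|\le C\delta e^{100m}$. By \eqref{eq:Bsmall}, the $k$th Taylor coefficient of $F_1-F_2$ in $w$ is also at most $(C/\Delta)^kT^{-c}$. Use the latter bound for $k\le200m$, and Cauchy's inequality for $k>200m$. For $|w|\le3m/\lambda$ we get
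\begin{equation}\label{eq:Fclose}
|F_1(x,w)-F_2(x,w)|\le T^{-c}(Cm/\Delta)^{200m+1}+C\delta e^{100m}2^{-200m}\le C\delta .
\end{equation}
The last inequality holds for $c_1$ small and $M_0$ large, because $Cm/\Delta\le e^{2\ell}$, $T=e^{(M-1)\ell}$ and $\delta\ge e^{-\beta\ell}$.

Now fix $\zeta_1\in[m,2m]$, and put $w=1/\Gamma_1(\zeta_1)$ and $\omega=\lambda w$. By \eqref{eq:Gamma}, $|\omega/\zeta_1-1|\le1/100$, so $0<w\le3m/\lambda$. The map $\zeta\mapsto z=1-\omega/\zeta$ sends the half-plane $\Re\zeta>\omega/2$ onto the unit disc. In this variable, again by \eqref{eq:Gamma},
$$1-w\Gamma_i(\zeta)=z+\varepsilon_i(z),\qquad|\varepsilon_i|\le C\Delta^{\beta\wedge1}+3c_1/\lambda\le1/100 ,$$
and the bound also holds on the boundary line. By Rouch\'e's theorem, $1-w\Gamma_i$ has exactly one zero in the half-plane. It is simple, and real by symmetry. For $i=1$ it is $\zeta_1$; for $i=2$ call it $\zeta_2$. The corresponding points satisfy $|z_i|\le1/100$, so $|\varepsilon_i'(z_i)|\le1/99$.

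Move the line in \eqref{eq:F} to $\Re\zeta=\omega/2$, where $|1-w\Gamma_i|\ge0.99$. The residue is $A_i'e^{\zeta_ix}$, with $A_i'=\lambda^{-1}(1+\varepsilon_i'(z_i))^{-1}\asymp1$. By \eqref{eq:Gamma}, the two remaining integrals differ by at most $C\delta\omega e^{\omega x/2}$. Combine this with \eqref{eq:Fclose} and divide by $A_1'e^{\zeta_1x}$:
$$\big|(A_2'/A_1')e^{(\zeta_2-\zeta_1)x}-1\big|\le C\delta e^{-m/4},\qquad x=1,2 .$$
Since $\zeta_1$ and $\zeta_2$ are real, taking the ratio gives $|\zeta_1-\zeta_2|\le C\delta e^{-m/4}$. Finally $\Gamma_1(\zeta_1)=1/w=\Gamma_2(\zeta_2)$, and $\Gamma_2'$ is bounded on $[1,\infty)$. This proves \eqref{eq:claim}.

\subsubsection*{Completion of the proof of Proposition \ref{prop:stab}}

Take $m=c_1\min(M,1/|\gamma|)$. By \eqref{eq:apriori}, $m\ge m_0$ when $M_0$ is large and $\Delta_0$ is small. Lemma \ref{lem:extra}, with \eqref{eq:Hexp} and \eqref{eq:claim}, gives $|\gamma|\le C\delta m^{-2(1+\beta)}$. If we had $m=c_1/|\gamma|$, this would read $1\le C\delta|\gamma|^{1+2\beta}$, which contradicts \eqref{eq:apriori} for small $\Delta_0$. So $m=c_1M$, and
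$$|a|\le C\varrho,\qquad\varrho:=(\Delta/M^2)^{1+\beta}.$$

Let $A$ be a constant with $A\ge3/\mu$ for all $\tau\in\T$. Since $|a|\le C\Delta^{1+\beta}$, the function $B_\Delta$ is holomorphic and bounded in $|y|<2A$. By \eqref{eq:Bsmall} and Lemma \ref{lem:two}, it is $O(T^{-c})$ on $|y|\le A$. Put $e_i(y)=E_i(\Delta,y)/\Delta$. By \eqref{eq:E}, $e_i(0)=0$ and $e_i'=1+O(\Delta)$ on $|y|\le2A$. Hence, using \eqref{eq:negl},
$$\sup_{|y|\le A}|e_1(y)-e_2(y)|\le C|a|+CT^{-c}/\Delta\le C\varrho .$$
The numbers $e_i(-1/\mu_i)=(v_{\theta_i}(\Delta)-1)/\Delta$ are bounded away from zero, and by \eqref{eq:close} they differ by $O(\varrho)$. Since $e_2'\ge1/2$ on $[-A,0]$, it follows that $|1/\mu_1-1/\mu_2|\le C\varrho$. Finally,
$$P_i(z)=1-\frac{e_i((z-1)/\mu_i)}{e_i(-1/\mu_i)} .$$
So $|P_1-P_2|\le C\varrho$ on $|z|\le2$, and Cauchy's inequalities give $\|P_1-P_2\|_1\le C\varrho$. \qed

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:p2}

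For $M<M_0$ the result follows from Theorem \ref{thm:1}. Let $M\ge M_0\ge11$, and let $\theta$ be the true parameter. The statistics $\wh\Phi(t,u)$ and $\wh v(t)$ are unbiased. By part 3) of Lemma \ref{lem:spec}, their terms have covariance at most $C\min(1,e^{-c(k\Delta-t)})$ at lag $k$. Their variances are therefore at most $CT^{-1}\log T$. Moreover $\#\G\le e^\ell=T^{1/(M-1)}\le T^{1/10}$. Markov's inequality gives
$$\PP\big(\mathcal C(\theta)>T^{-1/4}\big)\le CT^{-1/3}.$$

Outside this event, the Hilbert distance between $(\Phi_{\wh\theta},v_{\wh\theta})$ and $(\Phi_\theta,v_\theta)$ is at most $3T^{-1/4}$. Both characteristic functions are $C\log T$-Lipschitz in $u$, because $\E|X_t|\le\mathfrak Mt/\mu$. Their uniform distance on $[0,1]$ is then at most $C(T^{-1/2}\log T)^{1/3}\le T^{-1/7}$. So \eqref{eq:close} holds, and Proposition \ref{prop:stab} applies. Since $\B$ is bounded,
$$\big(\E\|\wh P-P\|_1^p\big)^{1/p}\le C(\Delta/M^2)^{1+\beta}+CT^{-1/(3p)}.$$
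By \eqref{eq:negl}, the first term dominates. Proposition \ref{prop:plug} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:p3}

Let $\tau_0(t)=e^{-t}$. Under $\tau_0$, the event $\{R_T\le2T\}$ has probability at least $1/2$ and is independent of the jumps. Conditionally on it, any estimator is a randomised function of $\xi_1,\dots,\xi_{\lfloor2T\rfloor}$. For a sample of size $N$, the minimax risk over a large enough Besov ball of densities with a fixed compact support is at least $cN^{-\alpha}$ \cite{DJKP}. Hence $\Risk^*\ge cT^{-\alpha}$. The second term comes from two hypotheses.

\subsubsection*{Step 1: a density that imitates an atom}

Set
$$d=\lceil8M\rceil+r,\qquad\eta=\frac{c_1}{\min(M,\ell)},\qquad q=c_2\Big(\frac{\eta\Delta}{d^2}\Big)^{1+\beta},$$
where $c_1=\min\{1/4,\beta/(18+2r)\}$ and $c_2$ is a small constant. With $\mathsf L_j$ the Legendre polynomials, let
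$$k_0(x)=(1-x)^d\sum_{j=0}^{3d+1}(2j+1)\mathsf L_j(1-2x)\quad\text{on }[0,1],\qquad k_0=0\quad\text{on }(1,\infty).$$
The sum is the kernel that reproduces the value at $0$ of polynomials of degree at most $3d+1$. Its norm in $L_2[0,1]$ is $3d+2$, and its supremum norm is $(3d+2)^2$. Hence $\int e^{dx}|k_0(x)|dx\le3d+2$. Since $d>r$, the function $k_0$ is $C^r$ on $[0,\infty)$. Markov's inequality for polynomials gives $\|k_0^{(j)}\|_\infty\le Cd^{2+2j}$ for $j\le r$.

Let $k(t)=(\eta\Delta)^{-1}k_0(t/(\eta\Delta))$, and let $D(dt)=\delta_0(dt)-k(t)dt$, where $\delta_0$ is the Dirac mass. By the reproducing property,
\begin{equation}\label{eq:annih}
D\text{ annihilates all polynomials of degree at most }2d+1 .
\end{equation}
Define
$$\tau_*=(1-q)\tau_0+q\delta_0,\qquad\tau_1=(1-q)\tau_0+qk=\tau_*-qD .$$
We have $\|qk^{(j)}\|_\infty\le Cc_2(\eta\Delta/d^2)^{\beta-j}$ for $j\le r$. By interpolation, $qk$ has H\"older norm of order $\beta$ at most $Cc_2$. So for small $c_2$, $\tau_1$ is a probability density with mean $1-q$ and $\tau_1\le2\tau_0$. For $L\ge L_0(p)$, both $\tau_0$ and $\tau_1$ satisfy Assumptions \ref{ass:tau} and \ref{ass:tails}.

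Let $f_1$ be the standard Gaussian density and $f_0=\sum_{m\ge1}(1-q)q^{m-1}f_1^{\star m}$. For $\mathfrak M$ large, the pairs $(f_0,\tau_0)$ and $(f_1,\tau_1)$ belong to $\Theta$. Since $f_0-f_1=q(f_1^{\star2}-f_1)+O(q^2)$ uniformly,
\begin{equation}\label{eq:sep}
\|f_0-f_1\|_{L_p(\D)}\ge cq .
\end{equation}

We record two estimates. First, $M/\Delta\ge e^\ell/\ell\ge e^{\ell/2}$. Second,
\begin{equation}\label{eq:weight}
q\int e^{d\ell t/\Delta}|D|(dt)\le1 .
\end{equation}
To see this, note that the integral equals $1+\int e^{d\ell\eta x}|k_0(x)|dx$. We have $d\ell\eta\le d$ if $\ell\le M$, and $d\ell\eta\le\beta\ell/2$ otherwise. The integral is thus at most $Cde^{\beta\ell/2}$, while $q\le c_2d^{-1}(\Delta/M)^\beta\le c_2d^{-1}e^{-\beta\ell/2}$.

Call a quantity \emph{negligible} if it is bounded by $C^de^{-d\ell/2}$. For instance, $(2\Delta)^d/d!\le(2e\Delta/M)^d$ is negligible. Since $\ell\ge\log\log T$, negligible quantities are at most $e^{-d\ell/4}$ for $T\ge T_0$. Call a function \emph{almost polynomial} on an interval if it is within negligible uniform distance of a polynomial of degree at most $d$.

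\subsubsection*{Step 2: convolution powers}

For $j\ge1$, the $l$th Taylor coefficient of $\tau_0^{\star j}(t)=t^{j-1}e^{-t}/(j-1)!$ is at most $2^l/l!$ in modulus. Its Taylor polynomial $\mathsf p_j$ of degree $d$ is therefore negligibly close to it on $[0,\Delta]$, uniformly in $j$. It also satisfies $|\mathsf p_j(x)|\le e^{2|x|}$ on $\R$.

Let $i\ge1$ and $t\in[\Delta/2,\Delta]$. By \eqref{eq:annih} and \eqref{eq:weight},
$$\Big|\int_{[0,t]}\mathsf p_j(t-x)(qD)^{\star i}(dx)\Big|=\Big|\int_{(t,\infty)}\mathsf p_j(t-x)(qD)^{\star i}(dx)\Big|\le\int e^{d\ell(x-t)/\Delta}|qD|^{\star i}(dx)\le e^{-d\ell/2}.$$
So $\tau_0^{\star j}\star(qD)^{\star i}$ is negligible on $[\Delta/2,\Delta]$. By \eqref{eq:weight}, the total variation of $(qD)^{\star i}$ on this interval is negligible too.

Now expand $\tau_1^{\star m}=(\tau_*-qD)^{\star m}$ by the binomial formula. Each power of $\tau_*$ is a convex combination of $\delta_0$ and the $\tau_0^{\star j}$. For $0\le m\le d$ we obtain, on $[\Delta/2,\Delta]$:
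\begin{itemize}
\item[(a)] $\tau_1^{\star m}$ is within negligible total variation of a measure whose density is a polynomial of degree at most $d$;
\item[(b)] $\tau_0\star\tau_1^{\star m}$ is almost polynomial;
\item[(c)] $\tau_0^{\star2}\star(\tau_1^{\star m}-\tau_*^{\star m})$ is negligible.
\end{itemize}

\subsubsection*{Step 3: dependence on the first jump time}

Let $\mathcal E$ be a measurable set of count sequences. Let $V_{\mathcal E}(x)$ be the probability that $(N_1,N_2,\dots)\in\mathcal E$ when the first jump occurs at $x>0$ and the later interarrivals have density $\tau_1$. We claim that $V_{\mathcal E}$ is almost polynomial on $(0,\eta\Delta]$, uniformly in $\mathcal E$.

Decompose according to $N_1=m+1$ and to the last jump time in $(0,\Delta]$:
$$V_{\mathcal E}(x)=\sum_{m\ge0}\int_{[0,\Delta-x]}\Xi_m(x+t)\,\tau_1^{\star m}(dt),\qquad\Xi_m(x')=\int_\Delta^\infty\tau_1(x''-x')\,b_m(x'')\,dx'' .$$
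Here $b_m(x'')\in[0,1]$ is the probability of $\mathcal E$ given that $N_1=m+1$ and that the next jump occurs at $x''$. It does not depend on $x$. Since $\tau_1\le2$, the terms with $m>d$ contribute at most $(2\Delta)^d/d!$ in total.

Splitting $\tau_1=(1-q)\tau_0+qk$, we can write $\Xi_m(x')=\overline b_m\,\tau_0(\Delta-x')+\Xi_m^0(x')$ for $x'\le\Delta$. Here $0\le\overline b_m\le1$, $|\Xi_m^0|\le1$, and $\Xi^0_m$ vanishes for $x'<(1-\eta)\Delta$. The first part contributes $\overline b_m(\tau_0\star\tau_1^{\star m})(\Delta-x)$, which is almost polynomial by (b). The second part involves only $t\in[\Delta/2,\Delta]$, because $\eta\le1/4$. By (a), its contribution is negligibly close to $\int_{(1-\eta)\Delta}^\Delta\mathsf p(x'-x)\Xi_m^0(x')dx'$ for a polynomial $\mathsf p$ of degree at most $d$. This is a polynomial in $x$ of degree at most $d$, and the claim follows.

As a consequence, if $|A|\le1$ and $A$ is almost polynomial on $[0,\eta\Delta]$, then
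\begin{equation}\label{eq:I}
I(A,\mathcal E):=q\int_0^{\eta\Delta}k(t)\int_0^tA(t-x)V_{\mathcal E}(x)\,dx\,dt\quad\text{is negligible}.
\end{equation}
Indeed, replacing $A$ and $V_{\mathcal E}$ by polynomials has a negligible cost, since $q\int|k|\le1$. The inner integral then becomes a polynomial in $t$ of degree at most $2d+1$ that vanishes at $0$, and \eqref{eq:annih} applies.

\subsubsection*{Completion of the proof of Theorem \ref{thm:3}}

Let $\Q$ be the law of $(N_1,N_2,\dots)$ for the stationary renewal process with density $\tau_1$. For $i\ge0$, let $\Q_i$ be the law of the counts for the following process. The first jump time has density $\tau_0$. The waiting time after a jump has law $\tau_*$ if that jump lies in $(0,i\Delta]$, and law $\tau_1$ otherwise.

Under $\Q_i$, the jumps in $(0,i\Delta]$ form a Poisson process of geometric clusters. The delay from $i\Delta$ to the next jump is exponential and independent of them. So under $\Q_i$ and $\Q_{i+1}$ the first $i$ counts have the same law. The remaining counts are independent of these, with laws $\Q_0$ and $\Q_1$ respectively. It follows that
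\begin{equation}\label{eq:hybrid}
\|\Q-\Q_n\|_{TV}\le\|\Q-\Q_0\|_{TV}+n\|\Q_0-\Q_1\|_{TV}.
\end{equation}

Under $\Q$, the first jump time has density $e^{-x}+\frac q{1-q}\int_x^\infty k$. Hence $\Q(\mathcal E)-\Q_0(\mathcal E)=I(1,\mathcal E)/(1-q)$, which is negligible by \eqref{eq:I}.

The laws $\Q_0$ and $\Q_1$ agree on $\{N_1=0\}$. For $0\le m\le d$, put $A_m(t)=(\tau_0\star\tau_1^{\star m})(\Delta-t)$. Integrating over the jump times on either side of $\Delta$ gives
\begin{align*}
\Q_0\big(N_1=m+1,\ (N_2,\dots)\in\mathcal E\big)&=(1-q)\,(\tau_0^{\star2}\star\tau_1^{\star m})(\Delta)\,\Q_0(\mathcal E)+I(A_m,\mathcal E),\\
\Q_1\big(N_1=m+1,\ (N_2,\dots)\in\mathcal E\big)&=(1-q)\,(\tau_0^{\star2}\star\tau_*^{\star m})(\Delta)\,\Q_0(\mathcal E).
\end{align*}
The difference is negligible by (b), (c) and \eqref{eq:I}. The event $\{N_1>d+1\}$ has negligible probability under $\Q_0$. By complementation, the same is true under $\Q_1$. So $\|\Q_0-\Q_1\|_{TV}$ is negligible.

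Since $n\le T/\Delta\le e^{M\ell}$ and $d\ge8M$, the right side of \eqref{eq:hybrid} is at most $2e^{M\ell}e^{-d\ell/4}\le1/2$.

Attach independent jumps with density $f_1$ to the counts. Under $\Q$, the vector $(Y_1,\dots,Y_n)$ has the law of the model $(f_1,\tau_1)$. Under $\Q_n$ it has the law of the model $(f_0,\tau_0)$, because the total of a cluster has density $f_0$. These two laws are thus at total variation distance at most $1/2$. Le Cam's two-point inequality and \eqref{eq:sep} give $\Risk^*(T,\Delta)\ge cq$. As $d\asymp M$, this is the stated bound. \qed

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:conc}}

We first control $R_{n\Delta}$. We have $\E J_1^{p/2}\le C\int t^{p/2+1}\tau\le C$, so $\PP(J_1>T/4)\le CT^{-p/2}$. For $l=\lceil T/(8L)\rceil$, the sum $J_2+\dots+J_l$ has mean at most $T/8$. By Rosenthal's inequality of order $p\vee2$, it exceeds $T/4$ with probability at most $CT^{-p/2}$. In the other direction, \eqref{eq:basic} gives $\PP(J_2\ge c)\ge1/2$, so $R_T\le CT$ outside an event of exponentially small probability. Also $\PP(\max_{i\le n}N_i\ge m_T)\le n(C\Delta)^{m_T}/m_T!\le CT/m_T!$. Hence, with probability at least $1-CT^{-p/2}$,
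\begin{equation}\label{eq:good}
cT\le R_{n\Delta}\le CT,\qquad\max_{i\le n}N_i<m_T .
\end{equation}

Let $U_j$ be the fractional part of $T_j/\Delta$. By \eqref{eq:basic}, the density of $J_2/\Delta$ modulo $1$ is at least $\varepsilon_0=t_0/(4L)$. So for $j\ge i\ge1$, the law of $U_j$ given $J_1,\dots,J_i$ is within $(1-\varepsilon_0)^{j-i}$ of the uniform law in total variation.

Let $W_j=h(U_j,J_{j+1},\dots,J_{j+m})$ with $0\le h\le1$ and $m\le m_T$. Let $\overline h$ be the mean of $W_j$ when $U_j$ is uniform. The Doob martingale of $\sum_{j\le l}W_j$ with respect to $(J_i)$ has $l+m$ increments, each bounded by $m+2/\varepsilon_0$. Its mean is within $1/\varepsilon_0$ of $l\overline h$. By Azuma's inequality and a union bound over $l$,
\begin{equation}\label{eq:azuma}
\max_{l\le CT}\Big|\sum_{j\le l}(W_j-\overline h)\Big|\le C'm\sqrt{T\log T}
\end{equation}
with probability at least $1-T^{-p}$, for a suitable constant $C'$.

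We apply this at $l=R_{n\Delta}$ to two families. For $m\le m_T$, let $W_j$ be the indicator of
$$J_{j+1}+\dots+J_{j+m-1}\le\Delta(1-U_j)<J_{j+1}+\dots+J_{j+m}.$$
This says that $T_j$ is the $m$th jump from the end of its sampling interval. The sum is then $\#\{i\le n:N_i\ge m\}$, and $\overline h=\mu\PP(R_\Delta\ge m)/\Delta$ by \eqref{eq:law}. For $m=1$ the sum is $\nu$, and $\overline h=\int_0^1S(\Delta x)dx\ge1/2$. This proves $\nu\ge cT$.

For $k\le K$, let $W_j$ be the indicator of $J_{j+1}>\Delta(k+1-U_j)$. The sum differs from $\nu\wh\sigma_k$ by at most $1$, and $\overline h=\int_k^{k+1}S(\Delta x)dx$.

Dividing each sum by $\nu$, we get on \eqref{eq:good} and \eqref{eq:azuma}
$$\Big|\frac{\#\{i\le n:N_i\ge m\}}\nu-\PP(R_\Delta\ge m\mid R_\Delta\ne0)\Big|\le Cm\sqrt{\frac{\log T}T},\qquad|\wh\sigma_k-\sigma_k|\le C\sqrt{\frac{\log T}T}.$$
Take differences in $m$ and sum over $m<m_T$. The coefficients of order at least $m_T$ vanish for $\overline P$, and for $P$ they sum to at most $C/m_T!$. The lemma follows. \qed

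\subsection*{Proof of Lemma \ref{lem:spec}}

On $\Re\zeta\ge-1/(2L)$, the function $\wt\tau$ and its first two derivatives are uniformly bounded. Since $\wt\tau'(0)=-\mu$, we have $|1-\wt\tau(\zeta)|\asymp|\zeta|$ in a fixed disc $|\zeta|\le2\rho_0$. For $\Re\zeta\ge0$ and $|\zeta|\ge\rho_0$, \eqref{eq:basic} gives
$$\Re(1-\wt\tau(\zeta))\ge\frac1{2L}\int_0^{t_0}\Re(1-e^{-\zeta t})\,dt\ge c .$$
As $\wt\tau$ is Lipschitz, there is $0<b\le\min(\rho_0,1/(2L))$ such that
\begin{equation}\label{eq:gap}
|1-\wt\tau(\zeta)|\ge c\min(|\zeta|,1),\qquad\Re\zeta\ge-b .
\end{equation}
The only pole of $\wt g=\mu\wt\tau/(1-\wt\tau)$ in this half-plane is at $0$, with residue $1$. Part 1) follows from \eqref{eq:gap}, together with the maximum principle near $0$.

For part 2), let $|z-1|\le\rho$ with $\rho$ small. By \eqref{eq:gap}, $|1-z\wt\tau|\ge c$ on $\{\Re\zeta\ge-b,\ |\zeta|\ge b/10\}$. By Rouch\'e's theorem, $1-z\wt\tau$ has a single simple zero $\zeta(z)$ in $|\zeta|<b/10$. At this zero $1-\wt\tau(\zeta)=(z-1)/z$, so $|\zeta|\asymp|z-1|$. Also $y\wt g(\zeta)=1$, which is the stated formula for $y$.

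Invert \eqref{eq:laplace} and move the line of integration to $\Re\zeta=-b$, where the integrand is $O(e^{-bt}|\zeta|^{-2})$. The residue at $0$ is $-1$. The residue at $\zeta=\zeta(z)$ is $-e^{\zeta t}/(\zeta^2\wt g\,'(\zeta))=e^{\zeta t}/(1-\zeta^2\chi'(\zeta))$. Since $\E z^{R_t}=1+E(t,y)$, part 2) is proved.

For part 3), note that $\chi$ is the Laplace transform of $g-1$. On $\Re\zeta>-b$ we have $|\chi|\le C(|\wt\tau|+(1+|\zeta|)^{-1})$, and $e^{bt}\tau(t)$ is bounded in $L_2$. The Paley--Wiener theorem gives $\int e^{2bt}(g(t)-1)^2dt\le C$.

At time $h$ after a jump, the residual waiting time has density $\tau(h+x)+\mu^{-1}\int_0^hg(t)\tau(h+x-t)dt$. Its $L_1$ distance to $S/\mu$ is at most
$$S(h)+\frac1\mu\int_0^h|g(t)-1|\,S(h-t)\,dt+\frac1\mu\int_h^\infty S\le Ce^{-ch},$$
by the Cauchy--Schwarz inequality. The first jump after $t$ occurs before $t+h/2$, except with probability $O(e^{-ch})$. On that event, given the path up to this jump, the residual waiting time at $t+h$ is within $O(e^{-ch})$ of its stationary law. The later increments depend only on this residual time and on new independent variables. Part 3) follows. \qed

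\subsection*{Proof of Lemma \ref{lem:extra}}

Put $d_j'=d_jm^{-2j}$, $\delta'=\delta m^{-2(1+\beta)}$ and $B=\delta'+\sum_j|d_j'|$. In the variable $x=m^2/\zeta$, the hypothesis reads
\begin{equation}\label{eq:x}
\Big|H(m^2/x)-\sum_{j=0}^rd_j'x^j\Big|\le\delta'\big(\Re(1/x)\big)^{-1-\beta}.
\end{equation}
For $\Re x\ge1$ we have $\Re(1/x)\ge|x|^{-2}$. Since $r\le2+2\beta$, the function $h(x)=x^{-2-2\beta}H(m^2/x)$ is bounded by $B$ on this half-plane. On $[m/2,m]$ it satisfies $|h|\le2^{2+2\beta}\delta'e^{-m/4}\le Be^{-m/5}$, if $m_0$ is large.

Let $\Omega(t)$ be the harmonic measure of the segment $[1/2,3/4]$ in the right half-plane slit along it, seen from $t$. It is positive, and Hopf's lemma at $0$ gives $\Omega(t)\ge ct$ for $0<t\le1/2$. Apply the two-constants theorem in $\Re x>1$ with the segment $1+[m/2,3m/4]\subset[m/2,m]$. By scaling,
$$|h(x)|\le B\exp\Big(-\frac m5\,\Omega\Big(\frac{x-1}m\Big)\Big)\le Be^{-c(x-1)},\qquad1\le x\le m/2 .$$

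Let $1\le A\le m/4$. By equivalence of norms on polynomials of degree at most $r$, and by \eqref{eq:x},
$$\sum_j|d_j'|\le\sum_j|d_j'|A^j\le C\sup_{A\le x\le2A}\Big|\sum_jd_j'x^j\Big|\le CBA^{2+2\beta}e^{-cA}+C\delta'A^{1+\beta}.$$
Choose $A=A(\beta)$ so large that the first term on the right is at most $B/2$, and take $m_0\ge4A$. Then $B\le C\delta'$. In particular $|d_0|\le C\delta m^{-2(1+\beta)}$. \qed

\end{document}
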